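\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\E}{\mathtt{E}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The algebra of expected extensions\\ between Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the part of the extension algebra of Verma modules which
is generated in degrees zero and one, both for the BGG category
$\mathcal{O}$ and for its analogue attached to any Coxeter group.
First we identify this subalgebra with the algebra of all expected
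extensions and present it by explicit quadratic relations. Then we
compute all its graded dimensions by a product formula, whose input
is a group generated by transvections and built from the Bruhat
interval. Finally we settle Mazorchuk's conjecture that this
subalgebra is Koszul. For a simple Lie algebra the conjecture holds in
types $A_1$, $A_2$, $A_3$, $B_2$, $G_2$ and fails in all other types.
\end{abstract}

\section{Introduction}\label{s1}

The computation of extensions between Verma modules is one of the
oldest problems about the category $\mathcal{O}$. The work of Gabber
and Joseph \cite{GJ} suggested that their dimensions are the
coefficients of the $R$-polynomials, up to sign, and Boe \cite{Bo}
showed that this is false. Let $x\geq y$ be elements of the Weyl group
whose lengths differ by $l$. The space
$\Ext^{l}(\Delta(x),\Delta(y))$ was found by Carlin \cite{Ca}, the
space $\Ext^1(\Delta(x),\Delta(e))$ by Mazorchuk \cite{Ma}, and the
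space $\Ext^{l-1}(\Delta(x),\Delta(y))$ by Barkley, Gaetz and Lam
\cite{BGL}, see also \cite[Section~4]{KM}. Less is known about the
Yoneda product, which is studied geometrically in \cite{ES}.

Following \cite{DM}, Mazorchuk \cite{Ma} equipped the extension
algebra $\E$ of Verma modules with a positive grading. He proved that
the homomorphisms form a Koszul subalgebra, and conjectured that the
whole subalgebra generated by $\E_0$ and $\E_1$ is Koszul
(\cite[Conjecture~28]{Ma}). Extensions from $\Delta(x)$ to $\Delta(y)$
have degree at most $l$. Ko and Mazorchuk \cite{KM} call those of
degree $l$ {\em expected} and the others {\em additional}. It is the
additional ones which cause the failure of the Gabber--Joseph formula.
In this paper we give a complete description of the algebra $\X$ of
expected extensions. We work with Soergel modules, so that the Weyl
group may be replaced by any Coxeter group. The setup is recalled in
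Section~\ref{s2}.

Section~\ref{s3} deals with the multiplication. We show that $\X$ is
exactly the subalgebra from Mazorchuk's conjecture. It is the path
algebra of the Hasse diagram of the Bruhat order, with all arrows
doubled, modulo four relations for each interval of length two
(Theorem~\ref{tpres}). On the way we narrow the region of \cite{KM} in
which additional extensions can occur (Proposition~\ref{pvan}).

In Section~\ref{s4} the relations are turned into a monodromy group of
the interval $[y,x]$, which is generated by transvections. The
directions of these transvections split into mutually orthogonal
families, spanning subspaces of dimensions $n_1,\dots,n_c$. The key
point is that these subspaces are linearly independent. This gives our
main result, Theorem~\ref{tmain}: with $f=l-n_1-\dots-n_c$ we have
\begin{equation}\label{emain}
\sum_{i\geq 0}\dim\Ext^i\big(\Delta(x),\Delta(y)\langle l-2i\rangle\big)\,u^i
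=(1+u)^f\prod_{t=1}^c\frac{1-u^{n_t+2}}{1-u^2}.
\end{equation}
This replaces the Gabber--Joseph formula by one which holds for all
pairs. For Weyl groups it also determines the full spaces $\Ext^{l-2}$
and $\Ext^{l-3}$ (Corollary~\ref{ctop}).

The closest predecessor of \eqref{emain} is a theorem of Lam and
Speyer \cite{LS}. They obtained the same polynomial for the highest
weight cohomology of a locally acyclic skew-symmetric cluster variety
of full rank, the $n_t$ being the sizes of the components of the
quiver. For simply laced Weyl groups a formula of this shape can
therefore be deduced from \cite{LS}, from the description of $\E$ by
open Richardson varieties \cite{RSW,GL}, and from the cluster
structures of \cite{CGGLSS,GLS}. Our proof uses none of these. It
computes the $n_t$ from the roots along the interval, and it covers
non-crystallographic groups, for which there are no Richardson
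varieties. Groups generated by symplectic transvections were attached
to reduced words earlier, for another purpose, in \cite{SSVZ}.

In Section~\ref{s5} we prove that $\X$ is Koszul only when it is all
of $\E$. It follows that Mazorchuk's conjecture holds if and only if
each irreducible component of the Coxeter group has rank at most two
or type $A_3$ (Theorem~\ref{tclass}). We stress that the additional
extensions are determined here only in a few degrees and for short
intervals. We do not compute them in general.

\section{Notation and preliminaries}\label{s2}

Let $(W,S)$ be a Coxeter system with $S$ finite, with length function
$\ell$ and Bruhat order $\leq$. Whenever a pair $x\geq y$ is fixed, we
put $l=\ell(x)-\ell(y)$. Let $\h$ be the complexification of the
reflection faithful representation from \cite{So2}. It has a
non-degenerate invariant symmetric form with $(\beta,\beta)=2$ for all
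roots $\beta$. We set
\begin{displaymath}
M(x,y)=(1-xy^{-1})\h,\qquad \rho=\rho(x,y)=\dim M(x,y).
\end{displaymath}
An isometry $g$ has determinant $(-1)^{\mathrm{rank}(1-g)}$, hence
$\rho\equiv l \pmod 2$. If $x\neq y$, then $\rho\geq 1$. For finite
$W$ the number $\rho$ is the reflection length of $xy^{-1}$.

Let $Q$ be the symmetric algebra of $\h$, with $\h$ in degree $2$, and
let $B_w$ be the indecomposable Soergel bimodules over $Q$. Graded
morphism spaces between Soergel bimodules are free left $Q$-modules
(\cite{So2}). Applying $\C\otimes_Q-$ to them gives the category of
Soergel modules, whose bounded homotopy category we call
$\mathcal{K}$. The grading shift is $N\langle j\rangle_k=N_{j+k}$.
For $s\in S$ consider the Rouquier complexes
\begin{displaymath}
\Delta(s)=\big(Q\langle -1\rangle\to B_s\big),\qquad
F(s)=\big(B_s\to Q\langle 1\rangle\big),
\end{displaymath}
with $B_s$ in position $0$. Tensor products along a reduced word for
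$w$ define $\Delta(w)$ and $F(w)$. If $W$ is a Weyl group, then
$\mathcal{K}$ is the bounded derived category of the graded principal
block $\mathcal{O}_0$ (\cite{So1}), and $\Delta(w)$ is the Verma
module of highest weight $w\cdot 0$ with top in degree $0$. We use the
following known facts.

\begin{enumerate}[(P1)]
\item (\cite{Ro}) Up to homotopy $\Delta(w)$ and $F(w)$ do not depend
on the word, and $F(s)$ is inverse to $\Delta(s)$. On the complex of
bimodules $\Delta(w)$, left multiplication by $w\lambda$ is homotopic
to right multiplication by $\lambda$, for $\lambda\in\h$.
\item (\cite{LW}) The space
$\Hom_{\mathcal{K}}(F(x),\Delta(y)\langle j\rangle[i])$ is $\C$ if
$x=y$ and $i=j=0$, and is zero otherwise. Duality of Soergel bimodules
interchanges $F(w)$ and $\Delta(w)$. Each of the families $\Delta(z)$,
$F(z)$, $B_z$, where $z\leq x$, generates the same graded triangulated
subcategory.
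\item (Verma's theorem, see \cite{Ab} for general $W$) The complex
$\Delta(w)$ is a projective resolution of a module. For $x\geq y$ the
space of homomorphisms of all degrees from $\Delta(x)$ to $\Delta(y)$
is spanned by an injection $\Delta(x)\to\Delta(y)\langle l\rangle$.
\end{enumerate}

The extension algebra $\E$ is the direct sum of all spaces
\begin{displaymath}
\E^{i,j}(x,y)=\Hom_{\mathcal{K}}(\Delta(x),\Delta(y)\langle j\rangle[i]).
\end{displaymath}
As in \cite{Ma}, elements of $\E^{i,j}$ have {\em degree} $k=2i+j$,
and $\E_k$ denotes the part of degree $k$. We call $i$ the
{\em $\Ext$-degree}. Let $R_{y,x}$ be the Kazhdan--Lusztig
$R$-polynomial and put $\widehat{R}_{y,x}(u)=(-1)^lR_{y,x}(-u)$. Thus
$\widehat{R}_{y,e}=\delta_{y,e}$ and, if $xs<x$,
\begin{equation}\label{erec}
\widehat{R}_{y,x}=
\begin{cases}
\widehat{R}_{ys,xs}, & ys<y;\\
(1+u)\widehat{R}_{y,xs}-u\widehat{R}_{ys,xs}, & ys>y.
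\end{cases}
\end{equation}
For Weyl groups the next statement is contained in \cite{KM}.

\begin{lemma}\label{lbasic}
If $\E^{i,j}(x,y)\neq 0$, then $x\geq y$, $i\geq 0$, $i+j\geq 0$,
$2i+j\leq l$ and $j\equiv l\pmod 2$. Moreover,
\begin{equation}\label{eeuler}
\widehat{R}_{y,x}(u)=\sum_{i,p}(-1)^{p-i}\dim\E^{i,l-2p}(x,y)\,u^p.
\end{equation}
\end{lemma}

\begin{proof}
For $x=e$ use (P2). Let $xs<x$ and apply the equivalence
$-\otimes F(s)$. If $ys<y$, we get $\E(x,y)\cong\E(xs,ys)$. If $ys>y$,
then $\Delta(y)\otimes F(s)$ is an iterated extension of
$\Delta(y)\langle 1\rangle[-1]$, $\Delta(y)\langle -1\rangle$ and
$\Delta(ys)$. Hence $\dim\E^{i,j}(x,y)$ is at most
\begin{displaymath}
\dim\E^{i-1,j+1}(xs,y)+\dim\E^{i,j-1}(xs,y)+\dim\E^{i,j}(xs,ys),
\end{displaymath}
and the alternating sums over $i$ agree. Both claims follow by
induction and \eqref{erec}.
\end{proof}

The expected extensions $\X(x,y)=\E_l(x,y)$ form a subalgebra $\X$ of
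$\E$. We denote the left hand side of \eqref{emain} by
\begin{displaymath}
H_{y,x}(u)=\sum_i\dim\E^{i,l-2i}(x,y)\,u^i.
\end{displaymath}

\section{Structure of the algebra of expected extensions}\label{s3}

\subsection{Derivations and a vanishing result}\label{s3.1}

\begin{lemma}\label{lder}
There are odd derivations $\partial_\mu:\E^{i,j}\to\E^{i+1,j-2}$ of
$\E$, depending linearly on $\mu\in\h$, and linear maps
$\eta_\lambda:\E^{i,j}(x,y)\to\E^{i-1,j+2}(x,y)$, for
$\lambda\in M(x,y)$, such that on $\E(x,y)$ we have
\begin{equation}\label{ecliff}
\partial_\mu\eta_\lambda+\eta_\lambda\partial_\mu=(\lambda,\mu)\,\mathrm{id}.
\end{equation}
\end{lemma}

\begin{proof}
The Hom-complexes between the complexes of bimodules $\Delta(w)$
consist of free $Q$-modules, and composition is $Q$-bilinear. Extend
scalars along the homomorphism $Q\to\C[\varepsilon]/(\varepsilon^2)$
given by $\lambda\mapsto(\lambda,\mu)\varepsilon$. Let $\partial_\mu$
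be the connecting homomorphism. In other words, if $\tilde{\xi}$ lifts
a cocycle $\xi$, then $d\tilde{\xi}=\varepsilon\,\partial_\mu\xi$. The
Leibniz rule for $d$ shows that $\partial_\mu$ is an odd derivation.

By (P1), multiplication by an element $\lambda=x\nu-y\nu$ of $M(x,y)$
on the Hom-complex from $\Delta(x)$ to $\Delta(y)$ has the form
$d\eta+\eta d$ with $\eta$ linear over $Q$. After applying
$\C\otimes_Q-$ the map $\eta$ anticommutes with $d$, so it induces a
map $\eta_\lambda$ on $\E(x,y)$. Evaluating $d\eta+\eta d=\lambda$ on
$\tilde{\xi}$ gives \eqref{ecliff}.
\end{proof}

Both operators preserve the degree. Their geometric counterpart is the
torus action on Richardson varieties, compare \cite{GL}.

\begin{proposition}\label{pvan}
If $\E_k(x,y)\neq 0$ and $k<l$, then $k\geq\rho(x,y)+2\geq 3$.
\end{proposition}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_\rho$ of $M(x,y)$ and vectors
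$\mu_a$ with $(\lambda_a,\mu_b)=\delta_{a,b}$. Let
$\xi_0\in\E_k(x,y)$ be non-zero of the largest possible $\Ext$-degree
$i$. Then $\xi_0$ is killed by all $\partial_\mu$. Put
$\xi_a=\eta_{\lambda_a}\xi_{a-1}$. By \eqref{ecliff} and induction,
$\partial_{\mu_b}\xi_a=0$ for $b>a$ and
$\partial_{\mu_a}\xi_a=\xi_{a-1}$. Hence $\xi_\rho\neq 0$. By (P3) all
homomorphisms are expected, so $i-\rho\geq 1$. Lemma~\ref{lbasic}
gives $k\geq i$. Thus $k\geq\rho+1$, and $k\equiv l\equiv\rho\pmod 2$.
\end{proof}

\subsection{A spectral sequence}\label{s3.2}

For $x>y$ and $\mathtt{A}\in\{\E,\X\}$ let $\Tor^{\mathtt{A}}_r(x,y)$
denote the $r$-th homology of the bar complex
\begin{equation}\label{ebar}
\bigoplus_{y=z_0<z_1<\dots<z_r=x}
\mathtt{A}(z_1,z_0)\otimes\dots\otimes\mathtt{A}(z_r,z_{r-1}).
\end{equation}
Let $T_{r,k}$ be the part of degree $k$ in $\Tor^{\E}_r(x,y)$. It
vanishes unless $r\geq 1$, $k\leq l$ and $k\equiv l\pmod 2$. A tensor
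of degree $l$ has only expected factors, so
\begin{displaymath}
T_{r,l}=\Tor^{\X}_r(x,y).
\end{displaymath}
The next lemma is a derived form of the duality between the extension
algebras of standard and costandard modules from \cite{DM}.

\begin{lemma}\label{lss}
There is a spectral sequence with second page $T_{r,k}$ whose
differential $d_m$ goes from position $(r,k)$ to position
$(r-m,k-2m+2)$ and lowers the $\Ext$-degree by $m-1$. The limit term
in position $(r,k)$ is a subquotient of $\E_{2r-k}(x,y)^*$.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the dg-category with objects $\Delta(z)$,
$z\leq x$. By Lemma~\ref{lbasic} we may replace it by the
quasi-equivalent subcategory which keeps only the scalar endomorphisms
and the Hom-complexes from $\Delta(z)$ to $\Delta(z')$ for $z>z'$. The
functor given by the Hom-complexes into the $\Delta(z)$ embeds the
triangulated category which they generate fully faithfully, and
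contravariantly, into the derived category of $\mathcal{E}$. By (P2)
it sends $F(z)$ to the one-dimensional module supported at $z$.
Therefore the dual of the bar complex \eqref{ebar} of $\mathcal{E}$
computes the morphisms from $F(y)$ to shifts of $F(x)$. By duality
these form $\E(x,y)$.

A tensor with $r$ factors and total bidegree $(i,j)$ has bidegree
$(i-r,j)$ in the bar complex. It thus contributes to the dual of
$\E^{r-i,-j}(x,y)$, which has degree $2r-(2i+j)$. Filter by the number
of factors. The second page is $\Tor^{\E}(x,y)$. Each $d_m$ lowers $r$
by $m$, raises $i-r$ by one and preserves $j$, as claimed.
\end{proof}

\begin{proposition}\label{ptor}
\begin{enumerate}[(a)]
\item\label{ptor.1} $\Tor^{\X}_1(x,y)=0$ for $l\geq 2$, and
$\Tor^{\X}_2(x,y)=0$ for $l\geq 3$.
\item\label{ptor.2} For $l\geq 4$ the space $\Tor^{\X}_3(x,y)$
vanishes in $\Ext$-degree one.
\end{enumerate}
\end{proposition}

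\begin{proof}
No differential arrives at a position $(r,l)$. If $r\leq 3$ and $l>r$,
then $2r-l\leq 2$ and $2r-l<l$. So the limit term at $(r,l)$ is zero
by Proposition~\ref{pvan}. For $r\leq 2$ no differential leaves this
position, which proves \eqref{ptor.1}. For $r=3$ only
$d_2:T_{3,l}\to T_{1,l-2}$ can be non-zero, so it is injective. It
maps $\Ext$-degree one to $\Ext$-degree zero, where $T_{1,l-2}$
vanishes by (P3).
\end{proof}

\subsection{Generators and relations}\label{s3.3}

Using (P3), identify all Verma modules with submodules of $\Delta(e)$.
Let $x$ cover $y$, and let $\beta$ be the positive root with
$x=s_\beta y$. By Lemma~\ref{lbasic}, $\E(x,y)$ is the sum of the
lines $\E^{0,1}(x,y)$ and $\E^{1,-1}(x,y)$. The first is spanned by
the inclusion $a$. By \eqref{ecliff} we have
$\eta_\beta\partial_\mu a=(\beta,\mu)a$, so $\eta_\beta$ maps the
second line onto the first. Hence the second line has a unique basis
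vector $b$ such that
\begin{equation}\label{eab}
\partial_\mu a=(\beta,\mu)\,b,\qquad \partial_\mu b=0
\qquad\text{for all }\mu\in\h.
\end{equation}

An interval of length two consists of four elements $y<z,z'<x$. We
number its covers $y<z$, $z<x$, $y<z'$, $z'<x$ by $1,2,3,4$, and write
$\beta_n,a_n,b_n$ for the corresponding data. Since
\begin{displaymath}
(1-xy^{-1})\lambda=(\lambda,\beta_1)\beta_1+(s_{\beta_1}\lambda,\beta_2)\beta_2,
\end{displaymath}
the roots $\beta_1,\beta_2$ form a basis of $M(x,y)$. The same holds
for $\beta_3,\beta_4$.

\begin{theorem}\label{tpres}
The subalgebra of $\E$ generated by $\E_0$ and $\E_1$ equals $\X$. It
is presented over $\E_0$ by the generators $a,b$, one pair for each
cover, and by the following relations for each interval of length two:
\begin{align*}
a_1a_2&=a_3a_4,\\
\beta_1\otimes b_1a_2+\beta_2\otimes a_1b_2&=
\beta_3\otimes b_3a_4+\beta_4\otimes a_3b_4,\\
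(\beta_1\wedge\beta_2)\otimes b_1b_2&=(\beta_3\wedge\beta_4)\otimes b_3b_4.
\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{pvan}, $\E_0$ is spanned by the identities and
$\E_1$ by the elements $a,b$. By
Proposition~\ref{ptor}\eqref{ptor.1} they generate $\X$, and $\X$ is
quadratic.

The first relation holds since both sides are the inclusion of
$\Delta(x)$ into $\Delta(y)$. Applying $\partial_\mu$ to it and using
\eqref{eab} gives the second relation paired with $\mu$. Applying
$\partial_\nu\partial_\mu$ gives the third one paired with
$\nu\wedge\mu$. Altogether these are four independent linear relations
between eight paths. By Proposition~\ref{pvan} and \eqref{eeuler} we
have $H_{y,x}=\widehat{R}_{y,x}=(1+u)^2$, so $\dim\X(x,y)=4$. Hence
there are no further quadratic relations.
\end{proof}

\section{Dimensions of expected extensions}\label{s4}

\subsection{The monodromy group of an interval}\label{s4.1}

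Fix $x>y$. For a maximal chain $C=(y=z_0<\dots<z_l=x)$ let $\beta_a$
be the positive root with $z_a=s_{\beta_a}z_{a-1}$. Let $V_C$ be the
space with basis $e_1,\dots,e_l$, and define $\beta:V_C\to\h$ by
$e_a\mapsto\beta_a$. We equip $V_C$ with the non-degenerate bilinear
form
\begin{displaymath}
\langle e_a,e_b\rangle=
\begin{cases}
(\beta_a,\beta_b), & a<b;\\ 1, & a=b;\\ 0, & a>b.
\end{cases}
\end{displaymath}
Then $\langle v,w\rangle+\langle w,v\rangle=(\beta v,\beta w)$. In
particular, the form is alternating on $\ker\beta$. For $\lambda\in\h$
put
$w_\lambda=\sum_a(s_{\beta_{a-1}}\cdots s_{\beta_1}\lambda,\beta_a)e_a$.
Expanding the reflections one at a time gives
\begin{equation}\label{ewall}
\beta w_\lambda=(1-xy^{-1})\lambda,\qquad
\langle w_\lambda,w\rangle=(\lambda,\beta w)\quad\text{for all }w\in V_C.
\end{equation}
If $l=2$, then $\beta$ identifies $V_C$ with $M(x,y)$, and
\eqref{ewall} shows that the resulting form on $M(x,y)$ does not
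depend on $C$.

Two maximal chains $C$, $C'$ are related by a {\em flip} if they
differ in one element. They then differ in two consecutive covers. Let
$V_C\to V_{C'}$ be the isomorphism which fixes the basis vectors of
the common covers and identifies the two remaining planes compatibly
with $\beta$. It preserves both $\beta$ and the form. Fix a base chain
and write $V$ for its space. Closed sequences of flips give the
{\em monodromy group} $\Gamma\subset\mathrm{GL}(V)$.

By \cite{BW} the order complex of the open interval $(y,x)$ is a
shellable sphere of dimension $l-2$, and hence a piecewise linear one.
Let $K$ be the dual cell complex. It has a closed cell $K_\sigma$ for
each non-empty chain $\sigma$ in $(y,x)$, whose vertices are the
maximal chains containing $\sigma$. For $l\geq 3$ the edges of $K$ are
the flips. In particular, any two maximal chains are connected by
flips.

\begin{lemma}\label{linv}
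The dual of $\E^{i,l-2i}(x,y)$ is isomorphic to $(\Lambda^iV)^\Gamma$.
\end{lemma}

\begin{proof}
For a maximal chain $C$ and $I\subset\{1,\dots,l\}$ let $m_{C,I}$ be
the path along $C$ which uses $b$ at the places in $I$ and $a$
elsewhere. A linear functional $\varphi$ on the span of all these
paths is the same as a family of elements
$\varphi_C=\sum_I\varphi(m_{C,I})e_I\in\Lambda V_C$, where $e_I$ is
the exterior product in increasing order. The functional vanishes on
the ideal of relations from Theorem~\ref{tpres} if and only if each
flip maps $\varphi_C$ to $\varphi_{C'}$.
\end{proof}

A $2$-cell of $K$ is either a square formed by two commuting flips, or
a polygon formed by varying a chain inside a subinterval of length
three. The monodromy around a square is trivial. Call a loop
{\em elementary} if it goes to such a polygon, runs once around it and
returns the same way. (For $l=3$ the polygon is $K$ itself.) For
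$l\geq 4$ the sphere $K$ is simply connected. So in all cases $\Gamma$
is generated by the monodromies of elementary loops.

The monodromy $g$ around a polygon preserves $\beta$ and the span of
three consecutive basis vectors, and it fixes the other basis vectors.
The kernel of $\beta$ on this span has dimension at most one. Hence
$g(w)=w+\psi(w)v$ for some $v\in\ker\beta$ and some functional $\psi$.
Invariance of the form gives
$\psi(w)\langle v,w'\rangle=\psi(w')\langle v,w\rangle$. Thus the
monodromy of an elementary loop is either trivial or a transvection
\begin{equation}\label{etrans}
w\mapsto w+\kappa\langle v,w\rangle v,\qquad
0\neq v\in\ker\beta,\quad\kappa\neq 0.
\end{equation}
We call these transvections {\em elementary}, and we call the lines
$\C v$ {\em vanishing lines}.

Join two vanishing lines by an edge if they are not orthogonal. By
\eqref{etrans} each connected component of this graph is
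$\Gamma$-stable. There are finitely many polygons, so there are
finitely many components, say $c$. Let $Y_t$ be the span of the lines
in the $t$-th component, and let $\Gamma_t$ be generated by the
corresponding elementary transvections. Finally, put
\begin{displaymath}
n_t=\dim Y_t,\qquad n=n_1+\dots+n_c,\qquad f=l-n.
\end{displaymath}
Different groups $\Gamma_t$ commute. An element $g\in\Gamma_t$
satisfies $(g-1)V\subset Y_t$ and fixes $Y_{t'}$ pointwise for
$t'\neq t$.

\subsection{Independence of the components}\label{s4.2}

Orthogonal subspaces need not be independent, since the form may
degenerate on them. We exclude this using the third syzygies of $\X$.

\begin{proposition}\label{pind}
The sum $Y_1+\dots+Y_c$ is direct. Consequently,
$\Gamma=\Gamma_1\times\dots\times\Gamma_c$.
\end{proposition}

\begin{proof}
The second claim follows from the first, because
$g_1\cdots g_c-1=\sum_t(g_t-1)$ for $g_t\in\Gamma_t$. We prove the
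first by induction on $l$. For $l\leq 3$ there is at most one
vanishing line.

Let $l=4$. We may assume that $\dim\ker\beta\geq 2$. The image of
$\beta$ contains $M(x,y)$, whose dimension is even and positive. So
this image equals $M(x,y)$ and $\ker\beta$ is a plane. Suppose that
$v\in\ker\beta$ is orthogonal to $\ker\beta$. Then
$\langle v,-\rangle=(\lambda,\beta(-))$ for some $\lambda$. By
\eqref{ewall} we get $v=w_\lambda$ and $xy^{-1}\lambda=\lambda$. Thus
$\lambda$ is orthogonal to $M(x,y)$, and $v=0$. So the form is
symplectic on the plane $\ker\beta$. Distinct vanishing lines are
therefore joined by an edge, and $c\leq 1$.

Now let $l\geq 5$. A non-empty chain $\sigma$ in $(y,x)$ cuts $[y,x]$
into shorter intervals. The monodromy group of the cell $K_\sigma$ is
the product of their monodromy groups, each acting on its own summand
of $V$. We call the components of these shorter intervals the
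{\em local components} at $\sigma$. Each lies in one component of
$[y,x]$. By induction their spans are independent, and the monodromy
group of $K_\sigma$ is the direct product of their groups.

{\em Step 1: the monodromy lifts to
$\widetilde{\Gamma}=\Gamma_1\times\dots\times\Gamma_c$.}
Multiplication $\widetilde{\Gamma}\to\Gamma$ is surjective, and its
kernel $Z$ is central. An elementary transvection has a
{\em distinguished lift}, which lies in the factor $\Gamma_t$ of its
component. The distinguished lift of $1$ is $1$. These lifts are
compatible with conjugation and inversion.

Identify all $V_C$ with $V$ along a spanning tree of $K$. Each
oriented edge of $K$ then carries an element of $\Gamma$. Lift these
elements to $\widetilde{\Gamma}$, with inverse lifts on opposite
edges. The product around a $2$-cell differs from the distinguished
lift of its monodromy by an element of $Z$. This defines a cellular
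$2$-cochain with values in $Z$, and changing the lifts changes it by
an arbitrary coboundary.

On a cell $K_\sigma$ the lifts can be chosen so that the cochain
vanishes. Indeed, the direct product decomposition above gives a
homomorphism from the monodromy group of $K_\sigma$ to
$\widetilde{\Gamma}$ which sends each elementary transvection of the
cell to its distinguished lift. So the cochain is a coboundary on each
$3$-cell, and hence it is a cocycle. Since $K$ is a sphere of
dimension at least $3$, we have $H^2(K,Z)=0$. We can therefore choose
the lifts so that the product around every $2$-cell is distinguished.

{\em Step 2: a global fixed point.}
Take any $w_1,\dots,w_c\in V$. The rule
\begin{displaymath}
(g_1,\dots,g_c)\cdot w=g_1\cdots g_c(w)+\sum_t(g_t-1)w_t
\end{displaymath}
defines an affine action of $\widetilde{\Gamma}$ on $V$. The
distinguished lift of a transvection \eqref{etrans} from the $t$-th
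component fixes $w$ if and only if $\langle v,w+w_t\rangle=0$. By
Step~1 each edge of $K$ now carries an affine map. A {\em section}
over a subcomplex is a choice of a point of $V$ at each vertex,
compatible with these maps.

Sections over $K_\sigma$ exist, since the local components have
independent spans and the form is non-degenerate. They form an affine
space over the space $V^\sigma$ of families of vectors compatible with
the linear flips in $K_\sigma$. Consider the simplicial cochain
complex
\begin{displaymath}
\bigoplus_{z}V^{\{z\}}\longrightarrow
\bigoplus_{z<z'}V^{\{z,z'\}}\longrightarrow
\bigoplus_{z<z'<z''}V^{\{z,z',z''\}},
\end{displaymath}
whose maps are alternating sums of restrictions. By the proof of
Lemma~\ref{linv}, it is dual to the terms $r=2,3,4$ of the bar complex
\eqref{ebar} of $\X$ in $\Ext$-degree one. It is therefore exact in
the middle, by Proposition~\ref{ptor}\eqref{ptor.2}.

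Choose a section over each $K_{\{z\}}$. Their differences form a
cocycle in the middle term. By exactness the sections can be corrected
so that they agree on all intersections. Every edge lies in some
$K_{\{z\}}$, so we obtain a section over $K$. Its value $w$ at the
base chain satisfies $\langle v,w+w_t\rangle=0$ for all $t$ and all
$v\in Y_t$. As the $w_t$ were arbitrary, the map
$V\to Y_1^*\oplus\dots\oplus Y_c^*$ given by the form is surjective.
This is equivalent to the claim.
\end{proof}

\subsection{The product formula}\label{s4.3}

\begin{theorem}\label{tmain}
For every Coxeter system and all $x>y$ we have
\begin{displaymath}
H_{y,x}(u)=(1+u)^f\prod_{t=1}^c\frac{1-u^{n_t+2}}{1-u^2}.
\end{displaymath}
\end{theorem}

\begin{proof}
By Lemma~\ref{linv} we have to compute $(\Lambda V)^\Gamma$. For
$v,v'$ in $Y=\bigoplus_tY_t$ define
$N_{v,v'}(w)=\langle v,w\rangle v'+\langle v',w\rangle v$, and extend
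this operator to a derivation of $\Lambda V$. The transvection
\eqref{etrans} acts on $\Lambda V$ as $1+\frac{\kappa}{2}N_{v,v}$. So
the invariants of $\Gamma$ are those of the Lie algebra generated by
the $N_{v,v}$ for all vanishing lines $\C v$. As the form is
alternating on $Y$, we have
\begin{displaymath}
[N_{v,v},N_{v',v''}]=2\langle v,v'\rangle N_{v,v''}+2\langle v,v''\rangle N_{v,v'}.
\end{displaymath}
Let $\C v$ and $\C v''$ be distinct lines in one component, and let
$\C v'$ be the neighbour of $\C v$ on a shortest path to $\C v''$. The
right hand side is then a non-zero multiple of $N_{v,v''}$. By
induction on the distance, our Lie algebra is
$\mathfrak{g}_1+\dots+\mathfrak{g}_c$, where $\mathfrak{g}_t$ is
spanned by all $N_{v,v'}$ with $v,v'\in Y_t$.

Let $Z_t$ be the radical of the form on $Y_t$, and put $z_t=\dim Z_t$.
Choose a complement $S_t$ to $Z_t$ in $Y_t$. By
Proposition~\ref{pind} the map $\pi:V\to\bigoplus_t(S_t^*\oplus Z_t^*)$,
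$w\mapsto\langle -,w\rangle$, is surjective. Its kernel has dimension
$f$ and contains all $Z_t$, and $\pi$ maps $S_t$ isomorphically onto
$S_t^*$. Choose $Z_t'\subset V$ mapping isomorphically onto $Z_t^*$,
and a complement $V_0$ to $\bigoplus_tZ_t$ in $\ker\pi$. Then
\begin{displaymath}
V=V_0\oplus V_1\oplus\dots\oplus V_c,\qquad V_t=S_t\oplus Z_t\oplus Z_t'.
\end{displaymath}
The algebra $\mathfrak{g}_t$ preserves $V_t$ and kills the other
summands. Hence
\begin{equation}\label{etensor}
(\Lambda V)^\Gamma=\Lambda V_0\otimes\bigotimes_{t=1}^c(\Lambda V_t)^{\mathfrak{g}_t}.
\end{equation}

Fix $t$ and write $\dim V_t=2m=n_t+z_t$. The pairing of $Y_t$ with
$V_t$ extends to a symplectic form on $V_t$ for which $Z_t'$ is
isotropic. Then $Y_t=Z_t^\perp$ and
$\mathfrak{g}_t\subset\mathfrak{sp}(V_t)$. We use the Lefschetz
decomposition
\begin{displaymath}
\Lambda V_t=\bigoplus_{a=0}^m\ \bigoplus_{b=0}^{m-a}\omega^b\wedge P^a,
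\end{displaymath}
where $\omega$ is the invariant bivector and
$P^a\subset\Lambda^aV_t$ is the irreducible primitive part. Let $L$ be
a Lagrangian subspace with $Z_t\subset L\subset Y_t$. The operators
$N_{v,v'}$ with $v,v'\in L$ span the nilradical of the parabolic
subalgebra stabilizing $L$. By highest weight theory its invariants in
$P^a$ form $\Lambda^aL$. The intersection of all such $L$ is $Z_t$,
and $\mathfrak{g}_t$ kills $Z_t$. Therefore
$(P^a)^{\mathfrak{g}_t}=\Lambda^aZ_t$. The Poincar\'e polynomial of
$(\Lambda V_t)^{\mathfrak{g}_t}$ is thus
\begin{displaymath}
\sum_{a=0}^{z_t}\binom{z_t}{a}u^a\,\frac{1-u^{2(m-a)+2}}{1-u^2}
=(1+u)^{z_t}\,\frac{1-u^{n_t+2}}{1-u^2}.
\end{displaymath}
Since $\dim V_0=f-\sum_tz_t$, the claim follows from \eqref{etensor}.
\end{proof}

By \eqref{erec} there are non-negative integers $\gamma_d$, with
$\gamma_0=1$, such that
\begin{equation}\label{egamma}
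\widehat{R}_{y,x}(u)=\sum_{d\geq 0}\gamma_d(-u)^d(1+u)^{l-2d}.
\end{equation}
Comparison with Theorem~\ref{tmain} gives information about additional
extensions.

\begin{corollary}\label{cadd}
\begin{enumerate}[(a)]
\item\label{cadd.1} We have $n=\gamma_1$ and
$\dim\E^{1,l-4}(x,y)=\binom{n}{2}-n+c-\gamma_2$.
\item\label{cadd.2} Assume that $l\leq\rho(x,y)+4$, which is always
the case for $l\leq 6$. Then all additional extensions have degree
$l-2$, and
\begin{displaymath}
\sum_i\dim\E^{i,l-2i-2}(x,y)\,u^{i+1}=H_{y,x}(u)-\widehat{R}_{y,x}(u).
\end{displaymath}
\end{enumerate}
\end{corollary}

\begin{proof}
We have $H_{y,x}=1+fu+\big(\binom{f}{2}+c\big)u^2+\cdots$. By (P3),
the coefficient of $u$ in \eqref{eeuler} is $f$, and that of $u^2$ is
$\binom{f}{2}+c-\dim\E^{1,l-4}(x,y)$. By \eqref{egamma} the first
coefficient is $l-\gamma_1$, so $n=\gamma_1$. The second is then
$\binom{l}{2}-n(l-2)+\gamma_2=\binom{f}{2}-\binom{n}{2}+n+\gamma_2$.
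This proves \eqref{cadd.1}. Claim \eqref{cadd.2} follows from
Proposition~\ref{pvan} and \eqref{eeuler}.
\end{proof}

\begin{remark}
{\rm
The polynomial $H_{y,x}$ determines $f$, then $c$, and then the
multiset of the $n_t$. So for simply laced Weyl groups, comparison
with \cite{LS} shows that the $n_t$ are the sizes of the connected
components of the mutable cluster quiver of the open Richardson
variety.
}
\end{remark}

\subsection{Applications to the category $\mathcal{O}$}\label{s4.4}

\begin{corollary}\label{ctop}
Let $W$ be a Weyl group, let $l\geq 3$, and let $c_1$ be the number of
indices $t$ with $n_t=1$. Then
\begin{align*}
\dim\Ext^{l-2}_{\mathcal{O}}(\Delta(x),\Delta(y))&=\binom{f}{2}+c,\\
\dim\Ext^{l-3}_{\mathcal{O}}(\Delta(x),\Delta(y))&=
\binom{f}{3}+(f+1)c-c_1+\binom{n}{2}-n-\gamma_2.
\end{align*}
\end{corollary}

\begin{proof}
By \cite[Corollary~22]{Ma}, $\E^{i,-i}(x,y)=0$ for $i\neq l$. So an
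additional extension of degree $k$ has $\Ext$-degree at most
$k-1\leq l-3$. Hence $\Ext^{l-2}$ is expected, and the additional part
of $\Ext^{l-3}$ is $\E^{l-3,4-l}(x,y)$. By \eqref{eeuler} the
dimension of the latter is the coefficient of $u^{l-2}$ in
$H_{y,x}-\widehat{R}_{y,x}$. Both polynomials are palindromic of
degree $l$, so this dimension equals $\dim\E^{1,l-4}(x,y)$. The
coefficient of $u^3$ in $H_{y,x}$ is $\binom{f}{3}+fc-c_1$. Now apply
Corollary~\ref{cadd}\eqref{cadd.1}.
\end{proof}

For $y=e$ the numbers $\gamma_1$ and $\gamma_2$ can be read off from a
reduced word for $x$, in any Coxeter group. Let $m_s$ be the number of
occurrences of $s$ in the word. Call two non-commuting letters $s,s'$
{\em linked} if $ss'ss'$ or $s'ss's$ occurs as a subword, not
necessarily in consecutive places.

\begin{lemma}\label{lword}
For $y=e$ we have $n=\sum_{m_s\geq 1}(m_s-1)$ and
\begin{displaymath}
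\gamma_2=\binom{n}{2}-\sum_{m_s\geq 2}(m_s-2)-\#\{\text{linked pairs}\}.
\end{displaymath}
\end{lemma}

\begin{proof}
Read the word from right to left, multiplying the chosen letters. By
\eqref{erec}, $\gamma_d$ counts the subwords with $2d$ letters and
product $e$ in which no letter shortening the current product is
skipped. These are the distinguished subwords of \cite{De}. Call two
successive occurrences of $s$ an {\em $s$-brick}. For $d=1$ we count
the bricks, which gives $n$.

Let $d=2$. Subwords in one letter $s$ correspond to pairs of disjoint
$s$-bricks, which excludes $m_s-2$ of the pairs of $s$-bricks. For
commuting $s\neq s'$ every pair of an $s$-brick and an $s'$-brick
counts once. For non-commuting $s,s'$, the subwords $sss's'$ and
$s's'ss$ correspond to pairs of bricks lying side by side. The
subwords $ss's's$ correspond to the $s'$-bricks having an $s$ on both
sides, and symmetrically for $s'sss'$.

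Suppose that the letters $s,s'$ form $q$ alternating blocks after all
other letters are deleted. The bricks inside an inner block account
for all nested pairs. If $q\leq 3$, nothing else occurs. If $q\geq 4$,
which means that the letters are linked, then $q-4$ bricks joining two
blocks are counted, while $q-3$ interlacing pairs are not. So each
linked pair lowers the count by one.
\end{proof}

\begin{corollary}
Let $W$ be an irreducible Weyl group of rank $r\geq 2$ with longest
element $w_0$ of length $N$. Then
\begin{displaymath}
H_{e,w_0}(u)=(1+u)^{r-1}\big(1+u+\dots+u^{N-r+1}\big).
\end{displaymath}
\end{corollary}

\begin{proof}
By Lemma~\ref{lword} we have $n=N-r$, so we must show that $c=1$. In
type $A_2$ this is clear, as $n=1$. Otherwise the Coxeter number $h$
is at least $4$. Take the reduced word for $w_0$ consisting of $h$
factors which alternate between the two colour classes of the Dynkin
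diagram. All $r-1$ adjacent pairs are linked, so
$\gamma_2=\binom{n}{2}-n+1$. By \cite[Theorem~32]{Ma},
$\E^{1,j}(w_0,e)=0$ for $j\neq N-2$. Now
Corollary~\ref{cadd}\eqref{cadd.1} gives $c=1$.
\end{proof}

\section{Koszulity}\label{s5}

\subsection{A criterion}\label{s5.1}

The algebra $\X$ is Koszul if and only if $\Tor^{\X}_r(x,y)=0$
whenever $r\neq l$. For infinite $W$ we take this as the definition.
Koszulity of the full algebra $\E$ is discussed in \cite{DM,KM}. The
new point in the next statement is that discarding the additional
extensions never produces a Koszul algebra.

\begin{proposition}\label{pkos}
The algebra $\X$ is Koszul if and only if $\X=\E$.
\end{proposition}

\begin{proof}
If $\X=\E$, the spectral sequence of Lemma~\ref{lss} is concentrated
in $k=l$ and degenerates. Then $T_{r,l}\neq 0$ implies $2r-l=l$, so
$\X$ is Koszul.

Conversely, let $\E_k(x,y)\neq 0$ with $k<l$ and with $l$ minimal. All
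terms of \eqref{ebar} with $r\geq 2$ then have degree $l$. Hence
$T_{1,k}=\E_k(x,y)\neq 0$, and $T_{r,k'}=0$ for $r\geq 2$ and $k'<l$.
By Proposition~\ref{pvan} we have $k\geq 3$. So $2-k<0$, and the limit
term at $(1,k)$ is zero. No differential leaves this position. The
only one which can arrive there starts at $(r,l)$ with $r=2+(l-k)/2$.
Thus $\Tor^{\X}_r(x,y)\neq 0$. Since $l+k>4$, we have $r<l$.
\end{proof}

\subsection{Solution of Mazorchuk's conjecture}\label{s5.2}

\begin{theorem}\label{tclass}
The subalgebra of $\E$ generated by $\E_0$ and $\E_1$ is Koszul if and
only if every irreducible component of $(W,S)$ has rank at most two or
is of type $A_3$.
\end{theorem}

\begin{proof}
By Theorem~\ref{tpres} and Proposition~\ref{pkos} we must decide when
$\X=\E$. The algebra $\E$ of a product of Coxeter systems is the
tensor product of the algebras of the factors. So we may assume that
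$W$ is irreducible.

In rank at most two all Kazhdan--Lusztig polynomials are trivial. The
minimal complex for $\Delta(x)$ has in position $-i$ only summands
$B_z\langle -i\rangle$ with $\ell(z)=\ell(x)-i$, and $B_z$ maps to
$\Delta(y)\langle j\rangle$ only for $j=\ell(z)-\ell(y)$. Hence all
extensions are expected, compare \cite{DhM}. In type $A_3$ we have
$H_{y,x}=\widehat{R}_{y,x}$ for all pairs by \cite[Section~6]{KM}, so
$\X=\E$ by Corollary~\ref{cadd}\eqref{cadd.2}.

Any other connected Coxeter graph has a full subgraph from the table
below. Indeed, if it has no triangle and has a label at least $4$,
then the third row occurs. If it has neither, then it has a connected
full subgraph with four vertices, which is a cycle, a star or a path.
The table gives a reduced word for an element $x$, and the values of
$n$ and $\gamma_2$ for $y=e$, computed by Lemma~\ref{lword}.
\begin{displaymath}
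\begin{array}{|l|l|c|c|}
\hline
\text{subgraph} & x & n & \gamma_2\\
\hline\hline
\text{triangle }1,2,3\text{, any labels} & 123123 & 3 & 0\\
\hline
\text{cycle }1,2,3,4 & 13241324 & 4 & 2\\
\hline
\text{path }1,2,3\text{ with }m_{2,3}\geq 4 & 213\underline{2}312 & 4 & 3\\
\hline
D_4\text{ with central vertex }2 & \underline{2}134\underline{2}134 & 4 & 3\\
\hline
A_4 & 23\underline{4}1\underline{2}312 & 4 & 3\\
\hline
\end{array}
\end{displaymath}

Suppose that $\E(x,e)=\X(x,e)$. Then
Corollary~\ref{cadd}\eqref{cadd.1} gives $c=\gamma_2+n-\binom{n}{2}$.
In the first two rows this is $0$, which contradicts $n>0$. In the
last three rows we get $c=1$ and $n_1=4$. By Theorem~\ref{tmain} and
\eqref{eeuler},
\begin{displaymath}
\widehat{R}_{e,x}(u)=H_{e,x}(u)=(1+u)^{l-4}(1+u^2+u^4).
\end{displaymath}
On the other hand, skipping the underlined letters gives a
distinguished subword with six letters and product $e$. So
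$\gamma_3>0$, and by \eqref{egamma} the root $-1$ of
$\widehat{R}_{e,x}$ has multiplicity at most $l-6$. This contradiction
completes the proof.
\end{proof}

In particular, the conjecture fails for the principal block of
$\mathfrak{sl}_m$ for every $m\geq 5$.

\end{document}
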